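\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,array}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\angs}[1]{\langle #1\rangle}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\gtd}{gtd}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ddim}{\mathbf{dim}}

\begin{document}

\title[Multiple flag varieties of type $A$]{Generically transitive actions on multiple flag varieties of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popov and Devyatov found all multiple flag varieties $(G/P)^n$ with an open $G$-orbit in
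characteristic zero, except when $G$ is of type $A$ and $P$ is not maximal. We treat the remaining
case. For two-step flags we give a complete explicit classification in terms of a binary tree of
cones. For flags of any length we give a recursive classification, and a closed formula that
determines the generic transitivity degree up to an error of at most two. We prove that, outside
the two cases previously solved, the answer for a given number of steps and factors cannot be
expressed by finitely many polynomial inequalities and congruences. We also extend the
classification in the other types to arbitrary characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $\KK$, and $P\subset G$ be
a proper (reduced) parabolic subgroup. Popov \cite{Popov} asked when the diagonal action of $G$ on
the \textit{multiple flag variety} $(G/P)^n$ has an open orbit. The largest such $n$ is denoted by
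$\gtd(G:G/P)$. It is at least two by the Bruhat decomposition, so we assume that $n\ge3$. Write
$P_{i_1,\ldots,i_s}$ for the intersection of the standard maximal parabolic subgroups with the
given numbers, in Bourbaki's numbering. The following is known.

\begin{theorem}[Popov \cite{Popov}, Devyatov \cite{Dev}]\label{known}
Let $\operatorname{char}\KK=0$. If $G=SL_N$ and $P=P_k$, then $(G/P)^n$ has an open orbit exactly
when $nk(N-k)<N^2$. If $G$ is not of type $A$, then it has an open orbit exactly in the following cases:
$$
\begin{array}{c|c|c}
\mbox{Type of }G & P & n\\
\hline\hline
B_l,\ C_l,\ l\ge2 & P_1,\ P_l & 3\\ \hline
D_l,\ l\ge4 & P_1,\ P_{l-1},\ P_l,\ P_{1,l-1},\ P_{1,l} & 3\\ \hline
D_l,\ l\ge4\mbox{ even} & P_{l-1,l} & 3\\ \hline
E_6 & P_1,\ P_6 & 3,\ 4\\ \hline
E_7 & P_7 & 3
\end{array}
$$
\end{theorem}

This leaves the case $G=SL_N$, $P=P_{k_1,\ldots,k_r}$, $r\ge2$. Here $G/P$ is the variety
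$\Fl(k_1,\ldots,k_r;N)$ of flags of dimensions $k_1<\ldots<k_r$ in $\KK^N$. We encode it by the
composition
$$
a=(a_1,\ldots,a_{r+1})=(k_1,\ k_2-k_1,\ \ldots,\ N-k_r),
$$
and call $a$ \textit{dense} (for the given $n$) if $(G/P)^n$ has an open orbit. By duality,
reversing $a$ does not affect density. Coskun, Eken and Yun \cite[Theorem 5.10]{CEY} proved that
for $(n,r)=(3,2)$ a composition is dense if and only if $a_1\ne a_3$. Coskun and G\"und\"uz
\cite{CG} settled several special families, among them two-step flags with $N\ge(n-1)k_2$. They
note that $(3,2)$ is the only pair $(n,r)$ with $r\ge2$ for which a complete classification is available.

Our results are stated in terms of the following forms on $\RR^{r+1}$:
$$
\angs{x,y}=\Bigl(\sum_i x_i\Bigr)\Bigl(\sum_i y_i\Bigr)-n\sum_{i<j}x_iy_j,\qquad q(x)=\angs{x,x}.
$$
Thus $q(a)=N^2-\dim(G/P)^n$. For $r=2$ define a binary tree $\mathcal T_n$ whose vertices are
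triples of vectors. Its root is
$$
\bigl((0,1,0),\ (1,n-1,0),\ (0,1,-1)\bigr),
$$
and the first and the second child of $(u,v,w)$ are
$$
\Bigl(u,\ \frac{\angs{v,w}}{q(v)}\,v-w,\ v\Bigr)\quad\mbox{and}\quad
\Bigl(v,\ \frac{\angs{u,v}}{q(v)}\,v-u,\ w\Bigr).
$$
All these vectors turn out to be integral. Our first theorem completes the classification for two-step flags.

\begin{theorem}\label{twostep}
Let $n\ge4$ and $a=(a_1,a_2,a_3)$ be a composition with $a_1\ge a_3$. Put $b=(n-2)(a_2+a_3)-a_1$.
Then the density of $a$ is decided by the following table:
$$
\begin{array}{c|c}
\mbox{Case} & a\mbox{ is dense if and only if}\\
\hline\hline
b\le0 & a_2^2+(a_3+b)^2>(n-2)a_2(a_3+b)\\ \hline
0<b<a_1 & \mbox{the smaller composition }(a_2,a_3,b)\mbox{ is dense}\\ \hline
b\ge a_1 & a\in\ZZ_{\ge0}u+\ZZ_{\ge0}v+\ZZ_{\ge0}w\mbox{ for some }(u,v,w)\in\mathcal T_n
\end{array}
$$
\end{theorem}

The first two rows come from castling, and the first is the case treated in \cite{CG}. The main
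point is the last row. For example, the middle vectors in the two generations following the root of
$\mathcal T_4$ are
$$
(3,8,1),\ (1,2,0);\qquad (8,21,3),\ (6,15,2),\ (8,15,1),\ (3,5,0).
$$
In particular, $\Fl(6,21;23)^4$, which has the same dimension as $SL_{23}$, has an open orbit.

Now let $r$ be arbitrary. Let $e_i$ be the standard basis of $\ZZ^{r+1}$, and put
$\alpha_i=e_i-e_{i+1}$ for $i\le r$ and $\alpha_{r+1}=e_{r+1}$. A vector is \textit{effective} if it
is a non-negative combination of the $\alpha_i$. A \textit{mutation} of a sequence of vectors
replaces two neighbours $(u,v)$ by
$$
\Bigl(v,\ \pm\Bigl(u-\frac{\angs{u,v}}{q(v)}v\Bigr)\Bigr)\quad\mbox{or}\quad
\Bigl(\pm\Bigl(v-\frac{\angs{u,v}}{q(u)}u\Bigr),\ u\Bigr),
$$
with the sign that makes the new vector effective. A \textit{frame} is a sequence obtained from
$(\alpha_1,\ldots,\alpha_{r+1})$ by mutations. We shall see that the required sign always exists.

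\begin{theorem}\label{general}
A composition is dense if and only if it is a non-negative combination of some members
$u_1,\ldots,u_s$ of a frame such that $\angs{u_i,u_j}\ge0$ for all $i,j$.
\end{theorem}

The proof gives a terminating procedure that finds such a combination or shows that none exists.
For $r\ge3$ this description is less explicit than Theorem \ref{twostep}: we do not arrange the cones
into a single tree. However, for each $P$ a closed formula settles all values of $n$ but two.

\begin{theorem}\label{bounds}
Let $G=SL_N$, $P=P_{k_1,\ldots,k_r}$, $I=\{k_i: k_i\le N/2\}$ and $J=\{N-k_i: k_i>N/2\}$. Let $g$ be the
integer part of the least of the numbers
$$
N/k\quad(k\in I\cup J),\qquad 1+\max(k/c,\,c/k)\quad(k\in I,\ c\in J).
$$
Then $g\le\gtd(G:G/P)\le g+2$. For every $g\ge2$ all three values occur.
\end{theorem}

The proofs of these two theorems also relate different numbers of factors. In particular, Theorem
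\ref{twostep} applies to triple products of certain varieties of three-step flags.

\begin{corollary}\label{transfer}
Let $k_1<\ldots<k_r<(n-1)c$, and let $N=nc$ or $N\ge n\max(k_r,c)$. Then
$\Fl(k_1,\ldots,k_r,N-c;N)^n$ has an open orbit if and only if
$\Fl(k_1,\ldots,k_r;(n-1)c)^{(n-1)^2}$ has one.
\end{corollary}

One might hope to replace the infinite families of cones by a finite table like that of Theorem
\ref{known}. This is impossible.

\begin{theorem}\label{notable}
Fix $n\ge3$ and $r\ge1$. The set of dense compositions with $r+1$ parts is defined by a Boolean
combination of finitely many polynomial inequalities and congruences if and only if $r=1$ or
$(n,r)=(3,2)$.
\end{theorem}

Theorems \ref{twostep}--\ref{notable} hold in any characteristic. So does the classification in the
other types.

\begin{theorem}\label{charp}
Theorem \ref{known} is valid over every algebraically closed field.
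\end{theorem}

Let us comment on the methods. As in \cite{Popov}, we pass to representations of a star-shaped
quiver. Any single case can then be decided by the algorithms of Schofield \cite{Sch} and of Derksen
and Weyman \cite{DW}. The procedure behind Theorem \ref{general} is an $S_n$-equivariant version of the
latter, working in rank $r+1$ instead of $nr+1$. The tree $\mathcal T_n$ is modelled on the
construction of exceptional bundles on $\mathbf P^2$ by Dr\'ezet and Le Potier \cite{DLP}. Fractal
pictures for quivers with three vertices appear in \cite{DW}, and related cluster fans of rank three
are studied in \cite{AC}, \cite{Nak}. In the classical types, Theorem \ref{charp} is proved by adapting the
arguments of \cite{Popov} and \cite{Dev}.

\section{Preliminaries}

Let $Q$ be the quiver with a central vertex and $n$ arms $1\to2\to\ldots\to r\to\mbox{centre}$. The
group $S_n$ permutes the arms. We identify $x=\sum d_i\alpha_i\in\ZZ^{r+1}$, where
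$d_i=x_1+\ldots+x_i$, with the $S_n$-invariant vector that has $d_i$ at the $i$-th vertex of each
arm and $d_{r+1}$ at the centre. The Euler form of $Q$ then restricts to $\angs{\cdot,\cdot}$, and we
denote it by the same symbol. We write $\Ext$ for $\Ext^1$. The higher Ext groups vanish, so $\Ext$ is
right exact in each argument, and
$$
\angs{\ddim A,\ddim B}=\dim\Hom(A,B)-\dim\Ext(A,B).
$$
The orbit of a representation $M$ has codimension $\dim\Ext(M,M)$ in the space of representations.
Call a dimension vector \textit{dense} if it is $\ddim M$ for some $M$ with $\Ext(M,M)=0$. For
compositions this agrees with the previous definition, because representations with injective maps
are $n$-tuples of flags. A non-zero dense vector has $q>0$.

An indecomposable representation $X$ with $\Ext(X,X)=0$ is called \textit{exceptional}; its
endomorphisms are scalar. Write $A\perp B$ if $\Hom(A,B)=\Ext(A,B)=0$. Exceptional representations
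$X_1,\ldots,X_s$ form an \textit{exceptional sequence} if $X_j\perp X_i$ for $i<j$. We use two known facts.

\begin{proposition}[{\cite[Lemma 4.1]{HR}}]\label{HR}
If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, then every non-zero map $X\to Y$ is injective or surjective.
\end{proposition}

\begin{proposition}[{\cite{CB}}]\label{CB}
Let $\mathcal C$ be the smallest full subcategory that contains an exceptional sequence of length $s$
and is closed under extensions, kernels of surjections and cokernels of injections. Then $\mathcal C$
is equivalent to the category of representations of a quiver with $s$ vertices and no oriented cycles.
The resulting embedding of that category is exact and preserves $\Hom$ and $\Ext$.
\end{proposition}

By a \textit{block} we mean a direct sum $E=X_1\oplus\ldots\oplus X_s$ of exceptional
representations such that $X_i\perp X_j$ for all $i\ne j$ and $S_n$ permutes their isomorphism
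classes transitively. The $X_i$ are called its \textit{summands}. The vector $\ddim E$ is
$S_n$-invariant, and $q(\ddim E)=s$.

\begin{lemma}\label{blocks}
Every frame $(v_1,\ldots,v_{r+1})$ is a basis of $\ZZ^{r+1}$, and there are blocks $E_i$ with
$\ddim E_i=v_i$ and $E_j\perp E_i$ for $i<j$. In particular, $\angs{v_j,v_i}=0$ for $i<j$.
\end{lemma}

\begin{proof}
For the initial frame take the sums of the simple representations over the $S_n$-orbits of vertices.
Let $E,F$ be neighbouring blocks with dimension vectors $u,v$. For a summand $X$ of $E$, let $X'$ be the
cone in the derived category of the canonical map
$$
X\to\bigoplus_Y\RHom(X,Y)^*\otimes Y,
$$
where $Y$ runs over the summands of $F$. This is the mutation of exceptional collections \cite{Bon}.
It preserves $\RHom$ between the summands of $E$, and the collection remains exceptional when $(E,F)$
is replaced by $(F,\bigoplus X')$. Since the category of representations is hereditary, each $X'$ is
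a shift of an exceptional representation. The shifts are equal, since $S_n$ permutes the $X'$
transitively. We get a block with dimension vector $\pm(u-cv)$, where
$c=\angs{u,\ddim Y}=\angs{u,v}/q(v)$ is an integer. The other mutation is dual to this one.
\end{proof}

\begin{lemma}\label{monoepi}
In the notation of Lemma \ref{blocks}, let $i<j$ and $\Hom(E_i,E_j)\ne0$. Then one of the following holds:
\begin{itemize}
\item[(m)] every summand of $E_i$ is a proper subrepresentation of a summand of $E_j$;
\item[(e)] every summand of $E_j$ is a proper quotient of a summand of $E_i$.
\end{itemize}
In both cases $\Ext(E_i,E_j)=0$.
\end{lemma}

\begin{proof}
The alternative follows from Proposition \ref{HR} and transitivity. In case (m), $\Ext(E_i,E_j)$ is a
quotient of a sum of copies of $\Ext(E_j,E_j)=0$. In case (e) use $\Ext(E_i,E_i)=0$.
\end{proof}

So $\Hom(E_i,E_j)\ne0$ exactly when $\angs{v_i,v_j}>0$, and $\Ext(E_i,E_j)\ne0$ exactly when
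$\angs{v_i,v_j}<0$. The next lemma is standard, cf.\ \cite{Sch}.

\begin{lemma}\label{split}
If $A\perp B$ and $\ddim A+\ddim B$ is dense, then $\ddim A$ and $\ddim B$ are dense.
\end{lemma}

\begin{proof}
Let $Z$ be the vector space of those representations on the underlying spaces of $A\oplus B$ for
which the spaces of $A$ form a subrepresentation. Let $H$ be the group of base changes. The
differential of the action map on $H\times Z$ at $(1,A\oplus B)$ has cokernel $\Ext(A,B)=0$. Hence
$HZ$ is dense, and $Z$ meets the open orbit. A general point of $Z$ therefore gives an exact sequence
$0\to A'\to M\to B'\to0$ with $\Ext(M,M)=0$ and, by semicontinuity, $\Hom(A',B')=0$. Right exactness
gives $\Ext(A',M)=\Ext(M,B')=0$. Now use the exact sequences
\begin{gather*}
\Hom(A',B')\to\Ext(A',A')\to\Ext(A',M),\\
\Hom(A',B')\to\Ext(B',B')\to\Ext(M,B').\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{tests}
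Let $(v_1,\ldots,v_{r+1})$ be a frame and $a=\sum c_jv_j$, where $c_j\in\ZZ$.
\begin{enumerate}
\item If all $c_j\ge0$, and $\angs{v_i,v_j}\ge0$ whenever $c_i,c_j>0$, then $a$ is dense.
\item Let $c_j\ge0$ for $j\ne i,i+1$, and put $\delta=c_iv_i+c_{i+1}v_{i+1}$. If $q(\delta)\le0$ and
$\delta$ has a positive coordinate in the basis $\alpha_1,\ldots,\alpha_{r+1}$, then $a$ is not dense.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The representation $\bigoplus E_j^{c_j}$ has no self-extensions.

(2) Apply Proposition \ref{CB} to the summands of $E_i$ and $E_{i+1}$. Their dimension vectors are
linearly independent, and the dimension vectors of the simple objects of $\mathcal C$ form another
basis of the same lattice. The group $S_n$ permutes both bases. The invariant sublattice has rank two,
so there are two orbits of simple objects. Let $s_1,s_2$ be the sums of their dimension vectors.

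In the quiver of $\mathcal C$, the full subquiver on an orbit has a sink, so by transitivity it has no
arrows. Thus $q(s_1),q(s_2)>0$, whereas $\angs{s_1,s_2},\angs{s_2,s_1}\le0$. Write
$\delta=x_1s_1+x_2s_2$. The inequality $q(\delta)\le0$ forces $x_1x_2>0$, and the other assumption
gives $x_1,x_2>0$. So $\delta=\ddim D$ for some $D\in\mathcal C$.

Put $A=\bigoplus_{j>i+1}E_j^{c_j}$ and $B=\bigoplus_{j<i}E_j^{c_j}$. Then $A\perp D\oplus B$ and
$D\perp B$. If $a$ were dense, two applications of Lemma \ref{split} would show that $\delta$ is dense.
This contradicts $q(\delta)\le0$.
\end{proof}

Finally, we need some linear algebra. If a space $U$ carries a flag, let $P(U)\subseteq GL(U)$ be its
stabilizer and $U'$ be its largest proper member, possibly zero, with the induced flag.

\begin{lemma}\label{drop}
\textup{(1)} Two surjections $U\to Z$ that agree on a subspace $W$ differ by an automorphism of $U$
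that fixes $W$ pointwise.

\textup{(2)} Let an algebraic group $H$ act linearly on $Z_1,\ldots,Z_n$, and let $U_i$ be spaces with
flags such that $\dim U_i\ge\dim Z_i$. Then $H\times\prod P(U_i)$ has an open orbit on
$\bigoplus\Hom(U_i,Z_i)$ if and only if $H\times\prod P(U_i')$ has one on $\bigoplus\Hom(U_i',Z_i)$.
\end{lemma}

\begin{proof}
Fix a complement $Z_0$ to the image of $W$ in $Z$. For either surjection we can write
$U=W\oplus U_0\oplus U_1$, where $U_0$ maps isomorphically onto $Z_0$ and $U_1$ maps to zero. This
gives (1). In (2), restriction to the $U_i'$ is surjective and equivariant. By (1), tuples of
surjections with the same restriction lie in one orbit.
\end{proof}

The following is the castling transform of Sato and Kimura \cite{SK}.

\begin{lemma}\label{castling}
Put $N'=nk_r-N$ and $k_0=0$. If $N'\le0$, then $\Fl(k_1,\ldots,k_r;N)^n$ has an open orbit. Otherwise
it has an open orbit if and only if $Y^n$ has one, where $Y$ is the variety of flags in $\KK^{N'}$
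whose dimensions are those numbers $k_r-k_j$, $0\le j<r$, that are less than $N'$.
\end{lemma}

\begin{proof}
Let $U=\bigoplus_{i=1}^nU_i$, where $U_i=\KK^{k_r}$ carries a flag of dimensions
$k_1,\ldots,k_{r-1}$. We ask for an open orbit of $GL_N\times\prod P(U_i)$ on $\Hom(U,\KK^N)$. If
$N'\le0$, the injective maps form one. Otherwise surjections $U\to\KK^N$ modulo $GL_N$, and surjections
$U^*\to\KK^{N'}$ modulo $GL_{N'}$, are both parametrized by $\Gr(N',U)$. The dual flags in $U_i^*$ have
dimensions $k_r-k_j$. Lemma \ref{drop}(2) removes those that are at least $N'$.
\end{proof}

\section{Existence of an open orbit}

\subsection{Groups of type $A_l$}

\subsubsection{$P=P_{k_1,\ldots,k_r}$}\label{procedure}
We prove Theorem \ref{general}. Sufficiency is Proposition \ref{tests}(1); the coefficients are
integers because a frame is a basis. For necessity we need two lemmas. The first follows an argument
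of \cite{DW}.

\begin{lemma}\label{adjacent}
Suppose that among the first $m$ members of a frame there are two with a negative product. After
interchanging several times two neighbours $(u,v)$ with $\angs{u,v}=0$ among these members, one obtains
two neighbours among them with a negative product.
\end{lemma}

\begin{proof}
Choose $i<j\le m$ with $\angs{v_i,v_j}<0$ and $j-i$ minimal. For $i\le s<t\le j$ draw an arrow $s\to t$
if $\angs{v_s,v_t}>0$. It has type (m) or (e) according to Lemma \ref{monoepi}. An arrow of type (e)
cannot be followed by one of type (m). Indeed, composing would give a non-zero map between summands
that is neither injective nor surjective, contrary to Proposition \ref{HR}.

There is no arrow $i\to j$. An arrow $i\to s$ cannot have type (m), since $\Ext(E_s,E_j)=0$ would then
imply $\Ext(E_i,E_j)=0$. Dually, an arrow $s\to j$ cannot have type (e). Hence there is no path from
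$i$ to $j$. Let $R$ be the set of indices reachable from $i$, including $i$. If $s\in R$, $t\notin R$
and $s<t\le j$, then $\angs{v_s,v_t}=0$. So we can move the intermediate members with indices in $R$ to
the right of $v_j$, and then the other intermediate members to the left of $v_i$.
\end{proof}

Note that these interchanges are mutations.

\begin{lemma}\label{ranktwo}
Let $(u,v)$ be neighbours in a frame with $\angs{u,v}<0$, and let $\delta=cu+dv$, where $c,d$ are
positive integers and $q(\delta)>0$. Then mutations of this pair lead to a pair $(u',v')$ such that
$\angs{u',v'}>0$ and $\delta=c'u'+d'v'$, where $c',d'\ge0$ and $c'+d'<c+d$.
\end{lemma}

\begin{proof}
Put $A=u/\sqrt{q(u)}$, $B=v/\sqrt{q(v)}$ and $\lambda=-\angs{A,B}$. Since $\angs{u,v}/q(u)$ and
$\angs{u,v}/q(v)$ are integers, $\lambda\ge1$. Write $\delta=y_0A+y_1B$. We assume $y_0\ge y_1$; the
other case is symmetric. Put $p_0=0$, $p_1=1$, and extend both $(y_i)$ and $(p_i)$ by the recurrence
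$z_{i+1}=\lambda z_i-z_{i-1}$. Set $F_0=-B$ and $F_i=p_iA+p_{i-1}B$ for $i\ge1$. By induction,
$$
\delta=y_{i-1}F_i-y_iF_{i-1},\qquad y_i=p_iy_1-p_{i-1}y_0,\qquad y_{i-1}y_{i+1}=y_i^2-q(\delta).
$$
The last identity shows that $y_{i+1}\le y_i-q(\delta)/y_0$ for $i\ge1$ as long as $y_0,\ldots,y_i>0$. So there
is a first index $j\ge2$ with $y_j\le0$. For $1\le i<j$ the second identity gives inductively
$p_i>p_{i-1}\ge0$, and hence $p_{i+1}>0$. Thus $F_1,\ldots,F_j$ are effective.

Up to positive factors, successive mutations turn $(A,B)$ into the pairs
$(F_2,F_1),\ldots,(F_j,F_{j-1})$, each with product $\lambda$. Let $(u',v')$ be the last pair. Then
$c'>0$ and $d'\ge0$. Both $u'$ and $v'$ are non-negative integer combinations of $u$ and $v$, and $u'$
involves both. Therefore $c+d\ge2c'+d'$.
\end{proof}

Now start with any expression $a=\sum c_jv_j$ in a frame with all $c_j\ge0$, for instance
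$a=k_1\alpha_1+\ldots+k_r\alpha_r+N\alpha_{r+1}$. Repeat the following steps.
\begin{enumerate}
\item Move the members with $c_j=0$ to the right end by mutations that keep the other members.
If all products of the other members are non-negative, stop.
\item Otherwise use Lemma \ref{adjacent} to get neighbours with positive coefficients and a negative
product. Let $\delta$ be their contribution to $a$. If $q(\delta)\le0$, stop.
\item Rewrite $\delta$ by Lemma \ref{ranktwo}.
\end{enumerate}
Each round decreases $\sum c_j$, so the procedure stops. If it stops in step (2), then $a$ is not dense
by Proposition \ref{tests}(2). If it stops in step (1), we have the required expression. Theorem
\ref{general} is proved.

In particular, density does not depend on $\KK$. For $r=1$ the procedure shows that $a$ is dense if and
only if $q(a)>0$, which is Popov's inequality.

\subsubsection{$P=P_{k_1,k_2}$}\label{sectwo}
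We prove Theorem \ref{twostep}. Apply Lemma \ref{castling} to the reversed composition
$(a_3,a_2,a_1)$. We have $N'=a_2+a_3+b$, and the new dimensions are $a_2$ and $a_2+a_3$. If $b>0$, we
obtain the composition $(a_2,a_3,b)$. If $-a_3<b\le0$, we obtain the Grassmannian with composition
$(a_2,a_3+b)$. If $a_3+b\le0$, then $a$ is dense, and the inequality in the table holds trivially. This
proves the first two rows.

For the last row, put
$$
\theta=(1,-1,1),\qquad S=(0,1,-1),\qquad p(x)=x_1+x_2,\qquad h(x)=(n-1)x_2-x_1-x_3.
$$
Then $\angs{x,\theta}=\angs{\theta,x}=-h(x)$, $q(\theta)=n+1$ and $p(\theta)=0$. The function $p$ is the
second coordinate in the basis $\alpha_i$. On its kernel $q$ is positive definite, since
$q(s,-s,t)=ns^2+t^2$. It follows that
$$
\Lambda=\{x\in\RR^3: q(x)\le0,\ p(x)\ge0\}
$$
is a convex cone and that $p>0$ on $\Lambda\setminus\{0\}$.

Given a triple of $\mathcal T_n$, let $(A,B,C)$ be the positive multiples of its members with $q=1$. We
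call them \textit{normalized}, and put $\lambda=\angs{A,B}$, $\mu=\angs{B,C}$, $\nu=\angs{A,C}$.

\begin{lemma}\label{tree}
Let $n\ge4$. Every triple of $\mathcal T_n$ is a frame, and the following hold.
\begin{enumerate}
\item $\lambda,\mu,\nu\ge2$ and $\lambda\mu-\nu\ge\max(\lambda,\mu)$.
\item $\nu B=\mu A+\lambda C+\theta$.
\item $p(B)>p(A)>0$ and $p(B)>p(C)>0$.
\item $h(E)\ge n-1$ for each $E\in\{A,B,C\}$ that is not proportional to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root is a frame (for any $n\ge3$) because of the mutations
$$
(\alpha_1,\alpha_2,\alpha_3)\to(\alpha_1,e_2,\alpha_2)\to(e_2,\alpha_1+ne_2,\alpha_2).
$$
For the root, $(\lambda,\mu,\nu)=(\sqrt n,n-1,\sqrt n)$. The values of $p$ on $A,B,C$ are
$1,\sqrt n,1/\sqrt n$, and those of $h$ are $n-1,\sqrt n(n-2),\sqrt n$. Identity (2) reads
$(1,n-1,0)=(n-1)e_2+S+\theta$. So all the claims hold for the root.

Assume them for a triple, and put $\eta=\lambda\mu-\nu$. By (2), $h(B)=\eta$. The normalized children
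are $(A,\mu B-C,B)$ and $(B,\lambda B-A,C)$. Their middle vectors have $p>p(B)$, as
$\lambda,\mu\ge2$. This proves (3). It also shows that the signs are those required in a mutation, so
the children are frames. Their parameters are $(\eta,\mu,\lambda)$ and $(\lambda,\eta,\mu)$, and (2)
follows by substitution. The new values of $\eta$ are $\eta\mu-\lambda$ and $\lambda\eta-\mu$. Both are
at least $\eta$, which gives (1) and (4).
\end{proof}

By (1) and Proposition \ref{tests}(1), non-negative integer combinations of a triple are dense.

Before proving the converse we record a consequence of (4). Let $E$ be an outer member of a normalized
triple, and $\Pi_E$ be the plane spanned by the other two members. This plane is $\{x:\angs{x,E}=0\}$
if $E$ is the first member and $\{x:\angs{E,x}=0\}$ if it is the last. If $E$ is not proportional to
$S$, then
\begin{equation}\label{zeta}
\zeta_E:=\theta+h(E)E\ \in\ (\Pi_E\cap\Lambda)\setminus\{0\}.
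\end{equation}
Indeed, $\angs{\zeta_E,E}=\angs{E,\zeta_E}=0$, $p(\zeta_E)>0$, and
$q(\zeta_E)=n+1-h(E)^2\le n+1-(n-1)^2<0$.

Now let $a$ be dense, with $b\ge a_1\ge a_3$. Suppose that $a$ lies in the real cone of no triple of
$\mathcal T_n$. It suffices to derive a contradiction, since each triple is a basis of $\ZZ^3$. In the sum
$$
0<2q(a)=\sum_{i=1}^3a_i\bigl(2a_i-(n-2)(N-a_i)\bigr)
$$
the first and the third terms are non-positive. Hence $a_2>a_1+a_3$ and $h(a)>0$. For $\kappa\ge0$ we
get $q(a-\kappa\theta)=q(a)+2\kappa h(a)+(n+1)\kappa^2>0$. Therefore
\begin{equation}\label{outside}
a\notin\Lambda+\RR_{\ge0}\theta.
\end{equation}

We have $a=(a_2+a_3)e_2+(a_1-a_3)S+a_1\theta$, so $a\in\cone(A,C,\theta)$ for the root. By Lemma
\ref{tree}(2), for every triple
$$
\cone(A,C,\theta)=\cone(A,B,C)\cup\cone(A,B,\theta)\cup\cone(B,C,\theta).
$$
The pairs $(A,B)$ and $(B,C)$ are the outer members of the two children. Thus there is an infinite
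branch $(A_j,B_j,C_j)$ with $a\in\cone(A_j,C_j,\theta)$ for all $j$.

Mutations preserve the values of $q$, which are $1$ and $n$ for the root. So the increasing sequence
$p(B_j)$ lies in $\ZZ\cup n^{-1/2}\ZZ$ and tends to infinity. The points $A_j/p(A_j)$ and $C_j/p(C_j)$
belong to the compact set $\{p=1,\ q\le n\}$. Passing to a subsequence, let them converge to $\xi_1$ and
$\xi_2$. Their coefficients in $a$ are non-negative with sum $p(a)$, so $a\in\cone(\xi_1,\xi_2,\theta)$.

At each step of the branch one outer member is replaced by the middle one. If $A_j$ is replaced
infinitely often, then $q(A_j/p(A_j))=p(A_j)^{-2}\to0$ and $\xi_1\in\Lambda$. The same applies to $C_j$.
By \eqref{outside}, this cannot happen for both. So one outer member is eventually a constant vector
$E$, and
$$
a=\beta E+\gamma\xi+\kappa\theta,\qquad \beta,\gamma,\kappa\ge0,\quad \xi\in\Pi_E\cap\Lambda,\quad p(\xi)=1.
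$$

\underline{Let $E$ be not proportional to $S$.} If $\beta\le\kappa h(E)$, then
$$
a=\gamma\xi+\frac{\beta}{h(E)}\zeta_E+\Bigl(\kappa-\frac{\beta}{h(E)}\Bigr)\theta,
$$
which contradicts \eqref{zeta} and \eqref{outside}. If $\beta>\kappa h(E)$, write
$$
a=(\beta-\kappa h(E))E+\delta,\qquad\delta=\gamma\xi+\kappa\zeta_E\in\Pi_E\cap\Lambda.
$$
Here $\delta\ne0$, since $a$ lies in the cone of no triple. Hence $p(\delta)>0$, and $a$ is not dense by
Proposition \ref{tests}(2). This is a contradiction.

\underline{Let $E$ be proportional to $S$.} Then $\Pi_E=\{x_3=0\}$. Since $S=e_1-\theta$, comparing the
third coordinates gives
$$
w:=a-a_3\theta=(a_1-a_3,\ a_2+a_3,\ 0)\in\cone(\xi,e_1).
$$
On the line $\{x_3=0,\ p=1\}$ the point $w/p(w)$ lies between $\xi$ and $e_1$, and its first coordinate
is less than $1/2$. So it lies between $\xi$ and $(1/2,1/2,0)$. The latter point has $q=1-n/4\le0$.
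Hence $w\in\Lambda$, contrary to \eqref{outside}. Theorem \ref{twostep} is proved.

\subsubsection{The generic transitivity degree}\label{secgtd}
We prove Theorem \ref{bounds}. Regard the $i$-th flag in $V=\KK^N$ as consisting of a lower and an upper
part. The lower part is a subspace $U_i$ of dimension $k$ with a flag. The upper part is a quotient $Z_i$
of dimension $c$ with a flag, and the composite $U_i\to Z_i$ is zero. Consider the action
\begin{equation}\label{homspace}
\prod_iP(U_i)\times\prod_jP(Z_j)\ :\ \bigoplus_{i\ne j}\Hom(U_i,Z_j).
\end{equation}
We claim that, if $N\ge n\max(k,c)$, then $(G/P)^n$ has an open orbit if and only if \eqref{homspace}
has one.

Indeed, for general flags $U=\bigoplus U_i$ embeds in $V$, and we may fix this embedding using $GL(V)$.
The maps $V\to Z=\bigoplus Z_j$ whose components $U_i\to Z_i$ vanish form a vector space, which restricts
onto the space in \eqref{homspace}. A general such map is surjective. To see this, take maps
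$U_i\to Z_{i+1}$ of maximal rank, with indices modulo $n$, and extend their sum to $V$ using
$N\ge\dim Z$. By Lemma \ref{drop}(1), two surjections with the same restriction to $U$ are equivalent.
This proves the claim.

Let $n=g$, and let the two parts of the flag correspond to $I$ and $J$. Then $N\ge n\max(k,c)$. If $I$
and $J$ are both non-empty, their largest elements satisfy $k\ge(n-1)c$ or $c\ge(n-1)k$. In the first
case Lemma \ref{drop}(2), applied to the maps $U_i\to\bigoplus_{j\ne i}Z_j$, allows us to delete $k$
from $I$. In the second case we delete $c$ from $J$ by transposing. Continuing in this way we make $I$ or
$J$ empty, and then the space in \eqref{homspace} is zero. Thus $\gtd(G:G/P)\ge g$.

For the upper bound, note that an open orbit persists if we forget some factors or some steps of the
flags. If the minimum defining $g$ is $N/k$, then $g+3>N/k+2\ge N^2/(k(N-k))$. So already
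$\Gr(k,N)^{g+3}$ has no open orbit.

Otherwise the minimum is given by some $k\in I$ and $c\in J$. Take $n=g+2\ge4$. Then $n-1>k/c+c/k$, so
$$
\Delta:=n\bigl(k^2+c^2-(n-1)kc\bigr)\le0.
$$
We show that $a=(k,N-k-c,c)$ is not dense. By duality assume $k\ge c$. We have
$$
q(a)=\Delta+(N-nk)(N-nc).
$$
This convex function of $N$ is non-positive at $N=nk$. It is also non-positive at $N=2k$, where it equals
$(4-n)k^2+nc(c-k)$. This settles the case $2k\le N\le nk$. If $N\ge nk$, then
$$
a=(N-nk)e_2+\delta,\qquad \delta=k(1,n-1,0)-cS,\qquad q(\delta)=\Delta,
$$
and Proposition \ref{tests}(2) applies to the root of $\mathcal T_n$.

The last argument works for any $n\ge3$ with $\Delta\le0$. With $k=g-1$, $c=1$ and $n=g+1$, it shows
that $\Fl(g-1,N-1;N)$ has $\gtd=g$ for large $N$. By Popov's inequality, $\Gr(1,g)$ has $\gtd=g+1$ and
$\Gr(g,g^2+g-1)$ has $\gtd=g+2$. In all three examples the number defined in Theorem \ref{bounds} is
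$g$. The theorem is proved.

\begin{proof}[Proof of Corollary \ref{transfer}]
Take $k_1,\ldots,k_r$ as the lower part of the flag. If $N=nc$, then $V\cong\bigoplus Z_j$ for general
flags, and the problem is again equivalent to \eqref{homspace}. So it suffices to treat $N=nc$.

Put $T=(n-1)e_{r+1}+e_{r+2}$. Two mutations of the last pair of the initial frame of $\ZZ^{r+2}$ give the
frame $(\alpha_1,\ldots,\alpha_r,T,e_{r+1})$. The first composition is
$k_1\alpha_1+\ldots+k_r\alpha_r+cT$. The matrix of products of these $r+1$ terms is $nM$, where $M$ has
diagonal $k_1^2,\ldots,k_r^2,c^2$, superdiagonal $-k_1k_2,\ldots,-k_{r-1}k_r,-(n-1)k_rc$, and zeros
elsewhere. The second composition is $k_1\alpha_1+\ldots+k_r\alpha_r+(n-1)c\,\alpha_{r+1}$. For the form
with $(n-1)^2$ factors, the matrix of products of its terms is $(n-1)^2M$.

In the procedure of \ref{procedure}, both the tests and the linear substitutions made in the non-zero
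terms $c_jv_j$ depend only on the matrix of products of these terms, up to a positive factor. Hence the
two outcomes coincide.
\end{proof}

\subsection{Groups of types $B_l$, $C_l$ and $E_7$}
We turn to Theorem \ref{charp}. In every type, the action on $(G/P)^n$ comes from an action of a
Chevalley group scheme on an irreducible scheme over $\ZZ$. The dimension of the stabilizer is upper
semicontinuous on this scheme. So an open orbit in positive characteristic gives one in characteristic
zero. It remains to find an open orbit for each entry of the table in Theorem \ref{known}.

Let $L$ be a Levi subgroup and $U$ be the unipotent radical of a parabolic subgroup. By Richardson's
theorem \cite{Ric}, which holds in every characteristic by \cite{Lus}, the parabolic subgroup has an open
orbit on $U$. Hence $L$ has one on $U/(U,U)$. For $(B_l,P_1)$, $(C_l,P_l)$ and $(E_7,P_7)$ the group $U$ is
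abelian and $P$ is conjugate to its opposite. So $L$ is the stabilizer of a general pair of points, and it
has an open orbit on a big cell of $G/P$.

For $(C_l,P_1)$, three general lines have linearly independent generators with $(v_i,v_j)=1$ for $i<j$,
and Witt's theorem applies.

In characteristic two the case $(B_l,P_l)$ follows from $(C_l,P_l)$ by the special isogeny. In other
characteristics the stabilizer $GL_l$ of a general pair acts on the big cell as on
$\Lambda^2\KK^l\oplus\KK^l$. The pairs $(w,v)$ with $w$ of maximal rank and $v\ne0$ for even $l$, or with $w$
of maximal rank and $v\notin\operatorname{Im}w$ for odd $l$, form an open orbit.

\subsection{Groups of type $D_l$}
Using the diagram automorphism and projections, it suffices to consider $P_{1,l}$ and, for even $l$,
$P_{l-1,l}$. Let $S_1,S_2,S_3$ be pairwise transversal maximal totally singular subspaces of a
non-degenerate quadratic space of dimension $2l$. Then $S_3$ is the graph of a non-degenerate alternating
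form $S_1\to S_2=S_1^*$. So for even $l$ such triples form one $O_{2l}$-orbit, and the stabilizer $Sp_l$ acts
tautologically on each $S_i$. For even $l$ a general triple in $(G/P_l)^3$ is of this kind. Adding a line or
a hyperplane in each $S_i$ leads to the action of $Sp_l$ on three lines, which was treated above.

For odd $l$ we follow \cite{Dev}. Consider the triples of flags $\KK v_i\subset S_i$ such that, for
$\{i,j,k\}=\{1,2,3\}$, the intersection $S_j\cap S_k$ is a line $\KK w_i$, and $(v_i,v_j)\ne0$,
$(v_i,w_i)\ne0$. These conditions are open. They can be satisfied: take a hyperbolic basis $w_i,f_i$ of a
six-dimensional subspace and a transversal triple $S_i'$ in its orthogonal complement, and put
$S_i=\KK f_i+\KK w_j+\KK w_k+S_i'$ and $v_i=f_i+w_{i+1}$, with indices modulo three.

For any such triple, rescale the six vectors $v_i,w_i$ so that the above products equal $1$. The vectors are
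singular and their other products vanish. So they form a basis of a non-degenerate subspace $W$, in which
the quadratic form is prescribed. The subspace $S_i\cap W=\KK v_i+\KK w_j+\KK w_k$ is its own orthogonal
complement in $W$. Hence $S_i=(S_i\cap W)\oplus(S_i\cap W^\perp)$, and the second summands are pairwise
transversal. By the even case, all these triples are conjugate under $O_{2l}$. The conjugating element
preserves a family of maximal totally singular subspaces, so it lies in $SO_{2l}$.

\subsection{Groups of type $E_6$}
It suffices to consider $P_1$ and $n=4$. Take three weights $\mu_1,\mu_2,\mu_3$ of the 27-dimensional module
with sum zero, and the corresponding points $x_i\in G/P_1$. The scalar products of a root with the $\mu_i$
either all vanish, and these roots form a subsystem $D_4$, or are a permutation of $(1,0,-1)$. The tangent
space at $x_i$ is spanned by the root vectors with $(\alpha,\mu_i)=-1$. These three sets of roots are
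disjoint, so the orbit of $(x_1,x_2,x_3)$ is open.

The stabilizer of this triple contains a Levi subgroup $L$ of type $D_4$. As an $L$-variety, the big cell at
$x_1$ is the sum $V_1\oplus V_2$ of two eight-dimensional modules, given by the products $(-1,1,0)$ and
$(-1,0,1)$. Choose the parabolic subgroup with Levi subgroup $L$ whose radical consists of the roots with
products $(-1,1,0)$, $(1,0,-1)$ and $(0,1,-1)$. Richardson's theorem shows that $L$ has an open orbit on
$V_1\oplus V_2^*$. The module $V_2$ is self-dual for $(L,L)$, and the centre of $L$ acts on the two summands by
independent scalars in both cases. So $L$ has an open orbit on $V_1\oplus V_2$ as well. This finishes the
proof of Theorem \ref{charp}.

\section{Finite number of inequalities}

In this section we prove Theorem \ref{notable}. For $r=1$ the condition for density is $q(a)>0$. For
$(n,r)=(3,2)$ it is $a_1\ne a_3$ by \cite{CEY}; recall that density does not depend on $\KK$.

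By Theorem \ref{general}, a composition is dense if and only if a positive multiple of it is. So density
makes sense for rational vectors with positive coordinates. Suppose that there is a description as in Theorem
\ref{notable}. On a suitable sublattice $d\ZZ^{r+1}$ all its congruences have constant truth values, so there
it is given by a semialgebraic set $\Sigma_0$. By the Tarski--Seidenberg theorem, the set
$$
\Sigma=\{x\in\RR_{>0}^{r+1}: tx\in\Sigma_0\mbox{ for all sufficiently large real }t\}
$$
is semialgebraic. Every ray eventually stays inside or outside $\Sigma_0$. Hence the rational points of
$\Sigma$ are exactly the dense vectors. It remains to prove the following.

\begin{proposition}
If $r\ge2$ and $(n,r)\ne(3,2)$, then there is no semialgebraic set $\Sigma\subseteq\RR_{>0}^{r+1}$ whose
rational points are exactly the dense vectors.
\end{proposition}

\begin{proof}
First let $r=2$ and $n\ge4$. We use the notation of \ref{sectwo}. Always passing to the second child, we get
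a branch $(R_j,R_{j+1},S)$, $j\ge0$, of $\mathcal T_n$. All $R_j$ lie in the plane $x_3=0$. By Lemma
\ref{tree}(2), $R_{j+1}$ is a positive combination of $R_j$ and $S+\theta=e_1$. So for $j\ge1$ we have
$R_j/p(R_j)=(s_j,1-s_j,0)$ with $0<s_1<s_2<\ldots<1$.

Fix $j\ge1$, and let $\varepsilon>0$ be a small rational number. By Lemma \ref{tree}(2), the vector
$R_j+R_{j+1}+\varepsilon\theta$ lies in the cone of the first child of $(R_j,R_{j+1},S)$, so it is dense. On the
other hand, if $E=R_j/\sqrt{q(R_j)}$, then
$$
R_j+\varepsilon\theta=\Bigl(\sqrt{q(R_j)}-\varepsilon h(E)\Bigr)E+\varepsilon\zeta_E.
$$
This vector is not dense, by \eqref{zeta} and Proposition \ref{tests}(2) applied to an integral multiple.

If $\Sigma$ existed, the set
$$
\{s\in(0,1): (s,1-s,0)+\varepsilon\theta\in\Sigma\mbox{ for all sufficiently small }\varepsilon>0\}
$$
would be semialgebraic. For rational $s$, membership in it can be tested on rational $\varepsilon$, because
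$\Sigma$ meets each line in finitely many intervals and points. So this set contains no $s_j$, but it contains a
point of each interval $(s_j,s_{j+1})$. It therefore has infinitely many connected components, a contradiction.

Next let $(n,r)=(3,3)$. By Corollary \ref{transfer}, the vector
$(a_1,a_2,a_3,\frac12(a_1+a_2+a_3))$ is dense for three factors if and only if $(a_1,a_2,a_3)$ is dense for four
factors. So a linear section of $\Sigma$ would give such a set for $(n,r)=(4,2)$, which is impossible.

Finally, by Lemma \ref{castling} and duality, $(a_1,\ldots,a_r,(n-2)(a_1+\ldots+a_r))$ is dense if and only if
$(a_1,\ldots,a_r)$ is. So such a set for $(n,r)$ would give one for $(n,r-1)$, and the remaining cases follow by
induction on $r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} R. Akagi, Z. Chen, \textit{Geometric structures of $G$-fans associated with rank $3$
cluster-cyclic exchange matrices}, arXiv:2603.16326.
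\bibitem{Bon} A.I. Bondal, \textit{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. \textbf{34} (1990), 23--42.
\bibitem{CEY} I. Coskun, D. Eken, C. Yun, \textit{PGL orbits in tree varieties}, preprint, 2023.
\bibitem{CG} I. Coskun, A. G\"und\"uz, \textit{PGL orbits on products of flag varieties}, arXiv:2412.04870.
\bibitem{CB} W. Crawley-Boevey, \textit{Exceptional sequences of representations of quivers},
Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14}, 1993, 117--124.
\bibitem{DW} H. Derksen, J. Weyman, \textit{On the canonical decomposition of quiver representations},
Compositio Math. \textbf{133} (2002), 245--265.
\bibitem{Dev} R. Devyatov, \textit{Generically transitive actions on multiple flag varieties}, arXiv:1007.1353.
\bibitem{DLP} J.-M. Dr\'ezet, J. Le Potier, \textit{Fibr\'es stables et fibr\'es exceptionnels sur
$\mathbf P_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.
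\bibitem{HR} D. Happel, C.M. Ringel, \textit{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982),
399--443.
\bibitem{Lus} G. Lusztig, \textit{On the finiteness of the number of unipotent classes}, Invent. Math.
\textbf{34} (1976), 201--213.
\bibitem{Nak} T. Nakanishi, \textit{Local and global patterns of rank $3$ $G$-fans of totally-infinite type},
arXiv:2411.16283.
\bibitem{Popov} V.L. Popov, \textit{Generically multiple transitive algebraic group actions},
Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 481--523.
\bibitem{Ric} R.W. Richardson, \textit{Conjugacy classes in parabolic subgroups of semisimple algebraic
groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.
\bibitem{SK} M. Sato, T. Kimura, \textit{A classification of irreducible prehomogeneous vector spaces and
their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.
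\bibitem{Sch} A. Schofield, \textit{General representations of quivers}, Proc. London Math. Soc. (3)
\textbf{65} (1992), 46--64.
\end{thebibliography}

\end{document}
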